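\documentclass[conference,onecolumn,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{conditions}{Conditions}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sC}{\mathsf C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\QEDB}{\null\nobreak\hfill\ensuremath{\square}}

\begin{document}
\title{Covert Capacity of General Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
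\maketitle

\begin{abstract}
We express the covert capacity region of an arbitrary $K$-user discrete memoryless broadcast channel (BC) through its ordinary capacity region, and remove the limit of vanishing input weight at an explicit cost. For two users, we determine exactly the channels on which superposition coding is optimal against every warden, and give their capacity in computable form. This class strictly contains the more capable channels. For general BCs, we show that the covert Marton region can be smaller than capacity, and that computing covert capacity regions is equivalent to computing ordinary ones.
\end{abstract}

\section{Introduction}\label{sec:intro}
A transmission is covert if a warden cannot reliably distinguish it from silence. When the divergence between the warden's two output distributions is bounded by $\delta$, the message length can typically grow only like $\sqrt{n\delta}$ in the blocklength $n$ \cite{Bash}. The optimal constant for a single-user channel was found in \cite{Bloch,WWZ}.

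Tan and Lee \cite{TanLee} studied two-user broadcast channels (BCs) with an external warden. Denoting the single-user covert capacities by $L_1^*\ge L_2^*$, they proved that the time-sharing region
\begin{equation}
\cL^{(\mathrm{TS})}=\{(L_1,L_2)\in\mathbb R_+^2\colon L_1/L_1^*+L_2/L_2^*\le1\}
\end{equation}
is the covert capacity region whenever
\begin{equation}\label{eq:TL}
I(X;Y_1)/L_1^*\le I(X;Y_2)/L_2^*\quad\text{for all }P_X .
\end{equation}
Steinberg and Wigger \cite{SW1} determined the covert capacity region of two-user degraded BCs, where superposition coding is optimal and can outperform time-sharing. For general two-user BCs, they subsequently gave a covert version of Marton's inner bound \cite{SW2}. In the ordinary setting, without a warden, Marton's bound \cite{Marton} was recently shown to be suboptimal by Huang, Liu and Liu \cite{HLL}.

In this work, we drop the degradedness assumption and allow any number of users. We show that the covert capacity region is always a union of rescaled ordinary capacity regions with prescribed input distributions. This is in the spirit of capacity per unit cost \cite{Verdu} and of wideband broadcasting \cite{LTU}. Our main tool is a folding theorem. It turns an arbitrarily sparse code into a denser one, with a rate loss that does not depend on how sparse the code was. For two users, we then find the exact range of optimality of superposition coding. We also prove that \eqref{eq:TL} is necessary for the optimality of time-sharing on binary-input channels with $L_1^*>L_2^*>0$, as suggested by the numerical results in \cite[Example~2]{SW1}.

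The result one would like most is a single-letter formula for every BC. We do not obtain one, but we prove two statements about it. First, the natural candidate, the covert Marton region, is not such a formula. Second, every ordinary capacity region is an explicit limit of normalized covert capacity regions. Hence a computable formula for the covert problem would also make the ordinary capacity region of every BC computable, which to our knowledge is open even for two users.

\section{Definitions}\label{sec:def}
Channel alphabets are finite and logarithms are natural. We write $\cP(\cX)$ for the set of pmfs on $\cX$, $h$ for the binary entropy, and $\delta_x$ for the point mass at $x$. A memoryless $K$-user BC with a warden is given by channels $W_k=P_{Y_k|X}$, $k=1,\dots,K$, and $Q=P_{Z|X}$. The input $x_0\in\cX$ represents silence. Put $\cX'=\cX\setminus\{x_0\}\neq\emptyset$, $W_{k,0}=W_k(\cdot|x_0)$ and $Q_0=Q(\cdot|x_0)$. The output pmfs induced by $P\in\cP(\cX)$ are $PW_k$ and $PQ$. The model is that of \cite{TanLee,SW1}.

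\begin{definition}
Let $M_k$ be uniform on $[1:\nu_k]$, and let the key $S$ have an arbitrary pmf on a finite set, with $S,M_1,\dots,M_K$ independent. An $(n,\nu_1,\dots,\nu_K,\epsilon,\delta)$ covert code is an encoder $X^n=f(S,M_1,\dots,M_K)$ and decoders $\phi_k$ with
\[
\Pr[\phi_k(Y_k^n,S)\ne M_k]\le\epsilon\ \text{ for all }k,\qquad D(P_{Z^n}\|Q_0^{\times n})\le\delta .
\]
Fix $\delta>0$. The covert capacity region $\cL^*$ is the set of $L\in\mathbb R_+^K$ such that, for every $\epsilon>0$ and all large $n$, there is such a code with $\log\nu_k\ge\sqrt{n\delta}\,(L_k-\epsilon)$ for all $k$.
\end{definition}

The region $\cL^*$ is closed, and it will turn out not to depend on $\delta$. We make the same assumptions as \cite{TanLee,SW1}.

\begin{conditions}\label{cond}
a) $Q_0$ is outside the convex hull of $\{Q(\cdot|x)\colon x\in\cX'\}$. b) $Q(\cdot|x)\ll Q_0$ for all $x$. c) $W_k(\cdot|x)\ll W_{k,0}$ for all $x$ and $k$.
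\end{conditions}

After deleting unused outputs, $Q_0$ and $W_{k,0}$ are strictly positive. For $m\in\mathbb R^{\cX'}$ define
\begin{equation}
\chi(m)=\sum_z\frac1{Q_0(z)}\Big(\sum_{x\in\cX'}m(x)\big(Q(z|x)-Q_0(z)\big)\Big)^2 .
\end{equation}
A pmf $P$ on $\cX$ is inserted into $\chi$ through its restriction to $\cX'$, so that $\chi(P)$ is the $\chi_2$-distance between $PQ$ and $Q_0$. Let
\begin{equation}
t(P)=1-P(x_0),\quad \kappa(P)=\sqrt{\frac2{\chi(P)}},\quad \chi_{\min}=\min_{p\in\cP(\cX')}\chi(p),\quad \Lambda=\max_{k,x,y}\frac{W_k(y|x)}{W_{k,0}(y)} .
\end{equation}
Then $\chi(P)\ge\chi_{\min}t(P)^2$, and $\chi_{\min}>0$ by Conditions~\ref{cond}a). We also use
\begin{equation}\label{eq:DI}
d_k(x)=D(W_k(\cdot|x)\|W_{k,0}),\qquad D_k(p)=D(pW_k\|W_{k,0}),\qquad I_k(p)=\ip p{d_k}-D_k(p),
\end{equation}
where $\ip m{d_k}=\sum_{x\in\cX'}m(x)d_k(x)$. Thus $I_k(p)=I(X;Y_k)$ for $X\sim p$. Bounding divergence by $\chi_2$-distance gives
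\begin{equation}\label{eq:quad}
D_k(p)\le\Lambda\,t(p)^2 .
\end{equation}
By \cite{Bloch,WWZ}, $L_k^*=\max\{\ip m{d_k}\colon m\ge0,\ \chi(m)\le2\}$. We say that user $k$ has a \emph{fully supported optimum} if some maximizer is positive on all of $\cX'$. This always holds for binary inputs.

\begin{definition}
For $P\in\cP(\cX)$, the ordinary capacity region $\cC(P)$ is the set of $R\in\mathbb R_+^K$ with the following property. For every $\epsilon>0$ and all large $n$, there is a code without key and without covertness constraint that has $\log\nu_k\ge n(R_k-\epsilon)$, error probabilities at most $\epsilon$, and only codewords whose type is within $\ell_1$-distance $\epsilon$ of $P$.
\end{definition}

The set $\cG=\{(P,R)\colon R\in\cC(P)\}$ is compact, convex by concatenation of codes, and closed under decreasing $R$ within $\mathbb R_+^K$. A \emph{scheme} of length $n$ consists of independent random variables $S,M_1,\dots,M_K$ and a function $X^n$ of them. Here the $M_k$ are finite-valued and $S$ is arbitrary. The average input pmf of a scheme is $\bar P=\frac1n\sum_iP_{X_i}$. We use the usual multi-letter description of $\cG$; cf.\ \cite{vdM}.

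\begin{lemma}\label{lem:multi}
a) For every scheme, $\big(\frac1nI(M_k;Y_k^n|S)\big)_{k}\in\cC(\bar P)$.
b) If $R\in\cC(P)$ and $\epsilon>0$, then for all large $n$ there is a scheme with constant $S$, all codeword types within $\epsilon$ of $P$, and $I(M_k;Y_k^n)\ge n(R_k-\epsilon)$ for all $k$.
\end{lemma}

\noindent{\bf Proof:} Part b) is Fano's inequality. In a), we may condition on $S$ because $\cG$ is compact and convex. For each $k$, draw independently a codebook with words i.i.d.\ $P_{M_k}$ and rate below $I(M_k;Y_k^n)$. Apply the scheme letter by letter to the $K$ selected words, and let user $k$ decode by joint typicality with respect to $P_{M_kY_k^n}$. Averaged over the codebooks, the $K$ error probabilities vanish, and so does the probability that the input type is farther than $\epsilon$ from $\bar P$. Fix codebooks for which the sum of these probabilities vanishes, and replace each offending input by a fixed word of admissible type. \QEDB

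In particular, the unconstrained capacity region is $\bigcup_P\cC(P)$. For $K=2$ we need two published bounds, in which the auxiliary variables are connected to the outputs only through $X$. By Marton's inner bound \cite{Marton}, $\cC(P_X)$ contains all nonnegative pairs with
\begin{equation}\label{eq:Marton}
\begin{gathered}
R_k\le I(U,V_k;Y_k),\quad k=1,2,\\
R_1+R_2\le\sM:=\min_kI(U;Y_k)+I(V_1;Y_1|U)+I(V_2;Y_2|U)-I(V_1;V_2|U).
\end{gathered}
\end{equation}
By the Nair--El Gamal outer bound \cite{NE}, every $R\in\cC(P)$ satisfies, for some finite-valued $U,V$ and $X\sim P$,
\begin{equation}\label{eq:NE}
R_2\le I(U;Y_2),\qquad R_1+R_2\le\min\{I(U;Y_2)+I(X;Y_1|U),\ I(V;Y_1)+I(X;Y_2|V)\}.
\end{equation}
The published proofs give these fixed-input forms. The inner bound uses typical codewords, and the outer bound takes $X$ to be the input at a uniformly chosen time.

\section{Main Results}\label{sec:main}
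For $\tau\in(0,1]$, let
\begin{equation}
\cL_\tau=\bigcup_{P\colon t(P)=\tau}\kappa(P)\,\cC(P).
\end{equation}

\begin{theorem}\label{th:main}
For every $K$-user BC with a warden satisfying Conditions~\ref{cond}:
\begin{enumerate}
\item $\cL^*$ is the closure of $\bigcup_{P\colon t(P)>0}\kappa(P)\,\cC(P)$.
\item For every $\tau\in(0,1]$, with $c=\Lambda\sqrt{2/\chi_{\min}}$,
\begin{equation}\label{eq:sandwich}
\cL_\tau\subseteq\cL^*\subseteq\cL_\tau+[0,c\tau]^K .
\end{equation}
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:main}. Part 2) rests on the following statement about ordinary capacity regions, which is proved in Section~\ref{sec:fold}.

\begin{theorem}[Folding]\label{th:fold}
Let $t=t(P)>0$, $s\in(0,1]$ and $P_s=(1-s)\delta_{x_0}+sP$. Then
\begin{equation}\label{eq:fold}
\cC(P)\subseteq\frac1s\,\cC(P_s)\subseteq\cC(P)+\prod_{k=1}^K[0,\Delta_k(P)],
\qquad
\Delta_k(P)=t^2+t\log\max_y\frac{PW_k(y)}{W_{k,0}(y)} .
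\end{equation}
Moreover, $\Delta_k(P)\le\Lambda t^2$.
\end{theorem}

Theorem~\ref{th:main} converts every fixed-input capacity theorem into a covert one with an explicit rate of convergence. For instance:

\begin{corollary}\label{cor:K}
Suppose that each $W_{k+1}$ is a degraded version of $W_k$, or that $K=3$ and each $W_k$ is less noisy than $W_{k+1}$. Then $\cL^*$ is the closure of the set of nonnegative $L$ satisfying
\begin{equation}\label{eq:K}
L_k\le\kappa(P_X)\,I(U_k;Y_k|U_{k+1}),\qquad k=1,\dots,K,
\end{equation}
for some Markov chain $U_K-\dots-U_2-U_1=X$ with $t(P_X)>0$, where $U_{K+1}$ is constant. Fixing $t(P_X)=\tau$ loses at most $c\tau$ in each coordinate.
\end{corollary}

Indeed, for these channels $\cC(P)$ is given by the bounds $R_k\le I(U_k;Y_k|U_{k+1})$ with $X\sim P$ and bounded auxiliary alphabets \cite{Bergmans,Gallager,NW}. The input pmf is preserved for the same reasons as in \eqref{eq:Marton} and \eqref{eq:NE}.

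\subsection{The Range of Optimality of Superposition Coding}
Let $K=2$. A \emph{cloud system} consists of a finite set $\cB$, weights $\mu_u\ge0$ and pmfs $p_u\in\cP(\cX)$ for $u\in\cB$, and a vector $m\in\mathbb R^{\cX'}$, such that
\begin{equation}\label{eq:cloud}
m_0(x):=m(x)-\sum_{u\in\cB}\mu_up_u(x)\ge0\ \ \text{for }x\in\cX',\qquad\chi(m)\le2 .
\end{equation}
Put $a_k=\sum_u\mu_uD_k(p_u)$. The superposition region $\cL^{(S)}$, in which user 1 decodes both messages, is the set of nonnegative pairs with
\begin{equation}\label{eq:S}
L_2\le a_2,\qquad L_1+L_2\le\ip m{d_1}-(a_1-a_2)^+
\end{equation}
for some cloud system with $|\cB|\le|\cX|$. This description is finite-dimensional and involves no limit. Consider the two orderings
\begin{align}
D_1(p)&\ge D_2(p)\quad\text{for all }p\in\cP(\cX),\tag{D}\label{eq:D}\\
I_1(p)&\ge I_2(p)\quad\ \text{for all }p\in\cP(\cX).\tag{I}\label{eq:I}
\end{align}
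Ordering \eqref{eq:I} says that user 1 is more capable \cite{EG}. Ordering \eqref{eq:D} is the less noisy inequality $D(pW_1\|qW_1)\ge D(pW_2\|qW_2)$, required only at $q=\delta_{x_0}$. Related weakenings for ordinary BCs appear in \cite{Nair,KNE}. Degraded channels satisfy both orderings.

\begin{theorem}\label{th:sup}
For a two-user BC:
\begin{enumerate}
\item If \eqref{eq:D} or \eqref{eq:I} holds, then $\cL^*=\cL^{(S)}$. Under \eqref{eq:D}, the constraints \eqref{eq:S} may be replaced by
\begin{equation}\label{eq:rect}
L_1\le\ip m{d_1}-a_1,\qquad L_2\le a_2 .
\end{equation}
\item If neither holds and user 1 has a fully supported optimum, then $\cL^*$ contains a pair with $L_1+L_2>L_1^*$. In particular, $\cL^*\ne\cL^{(S)}$.
\item The equality $\cL^*=\cL^{(S)}$ holds for every warden if and only if \eqref{eq:D} or \eqref{eq:I} holds.
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:sup}. The bounds \eqref{eq:rect} are the computable region of \cite{SW1}. In the notation of that paper, take $\mu_u=\sqrt{2/\chi_2(\nu)}\,\nu P_U^B(u)$ and $m_0=\sqrt{2/\chi_2(\nu)}\,(1-\nu)\tilde P_X^A$.

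\subsection{General Channels}
The covert Marton region $\cL^{(M)}$ of \cite{SW2} consists of the pairs that, for every $n$, satisfy the bounds \eqref{eq:Marton} multiplied by $\sqrt{n/\delta}$, for some choice of variables with $D(P_XQ\|Q_0)\le\delta/n$. For an ordinary BC $T$, let $\cC_T$ be its capacity region. If $T$ has two users, let $\sC_T$ be its sum capacity and $\sM_T$ the supremum of $\sM$ in \eqref{eq:Marton}.

\begin{theorem}\label{th:Marton}
For every two-user BC $T$ and every $\eta>0$, there is a two-user BC with a warden, satisfying Conditions~\ref{cond}, for which
\begin{equation}
\max_{\cL^*}(L_1+L_2)-\sup_{\cL^{(M)}}(L_1+L_2)\ \ge\ \sC_T-\sM_T-4\eta .
\end{equation}
\end{theorem}

See Appendix~\ref{app:Marton}. It is shown in \cite{HLL}, by a computer-assisted proof, that some finite $T$ has $\sC_T\ge\frac12\sM_{T\otimes T}>\sM_T$. Hence $\cL^{(M)}\neq\cL^*$ for some channel. This conclusion is our only use of that result.

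Next, let $T=(T_1,\dots,T_K)$ be any BC with input alphabet $\cA$ and output alphabets of size at most $b$. For $\ell\ge1$, define a BC with a warden, $T^{[\ell]}$, on $\cX=\cA^\ell\cup\{x_0\}$. An input in $\cA^\ell$ is sent through $\ell$ uses of $T$. On input $x_0$, each user receives a word of length $\ell$ obtained by choosing a type uniformly, and then a word uniformly within that type class. The warden is binary, with
\begin{equation}\label{eq:warden}
Q_0(1)=1/3,\qquad Q(1|x)=1\ \text{ for }x\in\cX' .
\end{equation}
Conditions~\ref{cond} hold, $\chi(P)=2t(P)^2$, and $\kappa(P)=1/t(P)$.

\begin{theorem}\label{th:univ}
For every $T$ and $\ell$,
\begin{equation}
\cC_T\subseteq\frac1\ell\,\cL^*(T^{[\ell]})\subseteq\cC_T+\Big[0,\frac{1+b\log(\ell+1)}\ell\Big]^K .
\end{equation}
\end{theorem}

Call a family of regions \emph{computable} if an algorithm, given a channel with rational entries and a rational $\epsilon>0$, outputs a finite set within Hausdorff distance $\epsilon$ of the region.

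\begin{corollary}\label{cor:equiv}
For every $K$, the covert capacity regions of $K$-user BCs satisfying Conditions~\ref{cond} are computable if and only if the ordinary capacity regions of $K$-user BCs are computable.
\end{corollary}

Both statements are proved in Appendix~\ref{app:univ}.

\subsection{Comparison to Time-Sharing and an Example}
\begin{proposition}\label{prop:TS}
Let $K=2$ and $L_1^*>L_2^*>0$, and let user 2 have a fully supported optimum. Then $\cL^*=\cL^{(\mathrm{TS})}$ if and only if \eqref{eq:TL} holds.
\end{proposition}

Sufficiency is due to \cite{TanLee}, and necessity is proved in Appendix~\ref{app:sup}. If $L_1^*=L_2^*>0$, time-sharing is optimal exactly when the sum capacity is $L_1^*$. When user 1 has a fully supported optimum, Theorem~\ref{th:sup} shows that this happens if and only if \eqref{eq:D} or \eqref{eq:I} holds. So the question is settled for all binary-input channels. The analogous criterion for ordinary BCs is due to Beigi \cite{Beigi}; see also \cite{NKE} for superposition coding.

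\begin{example}
Let $\cX=\{0,1\}$ with $x_0=0$, and take any warden satisfying Conditions~\ref{cond}. Let $W_1$ be a BSC$(1/4)$ and
\[
W_2=\begin{bmatrix}0.01&0.98&0.01\\0&0.93&0.07\end{bmatrix}.
\]
Identify an input pmf with $p=\Pr[X=1]$. The $\chi_2$-distances from $W_k(\cdot|1)$ to $W_{k,0}$ are $\xi_1=4/3$ and $\xi_2\approx0.3726$. By Pinsker's inequality, $D_1(p)\ge p^2/2\ge\xi_2p^2\ge D_2(p)$. So \eqref{eq:D} holds, and \eqref{eq:rect} is the capacity region.

Neither user is more capable, so the channel is not degraded. Indeed, $d_1(1)\approx0.5493$ exceeds $d_2(1)\approx0.0875$, whereas $I_2(p)/(1-p)\to\infty$ and $I_1(p)/(1-p)$ stays bounded as $p\to1$. Condition \eqref{eq:TL} fails too. We have $L_1^*/L_2^*=d_1(1)/d_2(1)$ and
\[
\frac{I_k(p)}{d_k(1)}=p-\frac{\xi_k}{2d_k(1)}\,p^2+O(p^3),\qquad \frac{\xi_1}{d_1(1)}\approx2.43<4.26\approx\frac{\xi_2}{d_2(1)} .
\]
Thus neither \cite{TanLee} nor \cite{SW1} applies, and time-sharing is strictly suboptimal by Proposition~\ref{prop:TS}.
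\end{example}

\section{Proof of Theorem~\ref{th:fold}: Folding a Sparse Code}\label{sec:fold}
The first inclusion in \eqref{eq:fold} follows from the convexity of $\cG$, since $(\delta_{x_0},0)\in\cG$. The bound on $\Delta_k$ follows from $PW_k\le(1+t(\Lambda-1))W_{k,0}$.

For the second inclusion, we hash the nonzero positions of a codeword into a shorter block without collisions. Describing a collision-free hash function by its index in a random list is a known device \cite{FK,KangYu}. We then show that a receiver of the short block can almost simulate the output of the long one.

Let $R\in\cC(P_s)$ and $\epsilon>0$, and take a scheme of length $n$ from Lemma~\ref{lem:multi}b). Write $M=(M_1,\dots,M_K)$, $\Omega=\{i\colon X_i\ne x_0\}$ and $w=|\Omega|$. Set
\[
N=\lceil n(s+\epsilon)\rceil,\qquad t_\epsilon=\frac{st+\epsilon}{s+\epsilon}\le1 .
\]
Every codeword has $w\le n(st+\epsilon)\le Nt_\epsilon$.

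\smallskip\noindent{\bf Step 1: The folded scheme.} Let the key $S=(\psi_1,\psi_2,\dots)$ be an i.i.d.\ sequence of uniformly random maps $[1:n]\to[1:N]$. Let $J$ be the first index for which $\psi_J$ is injective on $\Omega$, and put $\psi=\psi_J$. The new input $\tilde X^N$ has $\tilde X_{\psi(i)}=X_i$ for $i\in\Omega$, and equals $x_0$ elsewhere. Its type tends to $P$, uniformly over the messages and the key, as $n\to\infty$ and then $\epsilon\to0$.

Given $M$, the index $J$ is geometric with success probability $q=\prod_{j=0}^{w-1}(1-j/N)$. We have
\[
-\log q\le N\int_0^{w/N}-\log(1-u)\,du\le N(w/N)^2\le Nt_\epsilon^2 ,
\]
because $\int_0^v-\log(1-u)\,du=v+(1-v)\log(1-v)\le v^2$. Hence $H(J)\le1+\log\E J\le1+Nt_\epsilon^2$.

Fix a user $k$, and let $\tilde Y^N$ be its output in the folded scheme. Since $S$ is independent of $M_k$,
\begin{equation}\label{eq:f1}
I(M_k;\tilde Y^N,\psi)\le I(M_k;\tilde Y^N,J|S)\le I(M_k;\tilde Y^N|S)+1+Nt_\epsilon^2 .
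\end{equation}

\smallskip\noindent{\bf Step 2: A coupling with the original output.} Let $\hat P$ be the type of $\tilde Y^N$, and let $\rho=\max_y\hat P(y)/W_{k,0}(y)\ge1$. There is a pmf $F$, determined by $\tilde Y^N$, with $W_{k,0}=\rho^{-1}\hat P+(1-\rho^{-1})F$. For $i\in[1:n]$ define
\[
G_i=\rho^{-1}\delta_{\tilde Y_{\psi(i)}}+(1-\rho^{-1})F .
\]
These pmfs depend only on $(\tilde Y^N,\psi)$. Set $Y_i=\tilde Y_{\psi(i)}$ for $i\in\Omega$. For $i\notin\Omega$, draw $Y_i\sim G_i$ independently.

We claim that $(M,Y^n)$ has the same law as $(M,Y_k^n)$ in the original scheme. Given $(M,\psi|_\Omega)$, the $Y_i$ with $i\in\Omega$ are independent with laws $W_k(\cdot|X_i)$, since $\psi$ is injective on $\Omega$. Neither the choice of $J$ nor the word $\tilde X^N$ depends on the values of the maps outside $\Omega$. So, given $(M,\psi|_\Omega,\tilde Y^N)$, the values $\psi(i)$ with $i\notin\Omega$ are i.i.d.\ uniform. The corresponding $Y_i$ are therefore i.i.d.\ with law $\rho^{-1}\hat P+(1-\rho^{-1})F=W_{k,0}$. This proves the claim.

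Given $(M,\tilde Y^N,\psi)$, the law of $Y^n$ is a product. Its $i$th factor is $G_i$ for $i\notin\Omega$. For $i\in\Omega$, it is a point mass whose divergence from $G_i$ is at most $\log\rho$. Therefore
\begin{equation}\label{eq:f2}
I(M;Y^n|\tilde Y^N,\psi)\le\E\,D\Big(P_{Y^n|M,\tilde Y^N,\psi}\,\Big\|\,\prod_iG_i\Big)\le Nt_\epsilon\,\E\log\rho .
\end{equation}

\smallskip\noindent{\bf Step 3: Conclusion.} By the chain rule, \eqref{eq:f1} and \eqref{eq:f2},
\[
n(R_k-\epsilon)\le I(M_k;Y^n)\le I(M_k;\tilde Y^N|S)+1+N\big(t_\epsilon^2+t_\epsilon\E\log\rho\big).
\]
Divide by $N$, and let $n\to\infty$ and then $\epsilon\to0$. Then $n/N\to1/s$, $t_\epsilon\to t$, and $\hat P\to PW_k$ in probability. As $\rho$ is bounded, the last bracket tends to $\Delta_k(P)$. The same folded scheme serves all users. By Lemma~\ref{lem:multi}a) and the compactness of $\cG$, the vector $\big((R_k/s-\Delta_k(P))^+\big)_k$ lies in $\cC(P)$. \QEDB

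\appendices
\section{Proof of Theorem~\ref{th:main}}\label{app:main}
Since $Q_0$ is strictly positive, a Taylor expansion gives
\begin{equation}\label{eq:taylor}
D(PQ\|Q_0)=\tfrac12\chi(P)(1+o(1))\quad\text{as }PQ\to Q_0 .
\end{equation}

\subsection{Converse for Part 1)}
Let $L\in\cL^*$. Take a sequence of covert codes with $\epsilon_n\to0$ and $\log\nu_k\ge\sqrt{n\delta}(L_k-\epsilon_n)$, and let $\bar P_n$ be their average input pmfs. As in \cite{WWZ}, the product form of $Q_0^{\times n}$ and the convexity of divergence give $nD(\bar P_nQ\|Q_0)\le\delta$. By Pinsker's inequality and \eqref{eq:taylor}, $\chi(\bar P_n)\le(2\delta/n)(1+o(1))$. Fano's inequality gives
\[
I(M_k;Y_k^n|S)\ge\sqrt{n\delta}\,(L_k-o(1)).
\]
If $L\ne0$, this forces $t(\bar P_n)>0$ for large $n$, and then $\kappa(\bar P_n)\ge(1-o(1))\sqrt{n/\delta}$. By Lemma~\ref{lem:multi}a), the set $\kappa(\bar P_n)\cC(\bar P_n)$ contains a vector whose coordinates are at least $L_k-o(1)$. Hence $L$ lies in the stated closure.

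\subsection{Direct Part for Part 1)}
Let $t(P)>0$, $R\in\cC(P)$ and $\epsilon\in(0,1)$. Put
\[
m(x)=P(x)+2\epsilon\ \ (x\in\cX'),\qquad N=\big\lfloor(1-\epsilon)\sqrt{2n\delta/\chi(m)}\big\rfloor .
\]
For large $n$, let $P_n$ be the pmf with $P_n(x)=Nm(x)/n$ on $\cX'$. Take an ordinary code of length $N$ as in the definition of $\cC(P)$. The key consists of a word $\hat X^n$ drawn i.i.d.\ $P_n$ and an independent uniform permutation of $[1:n]$.

Call $\hat X^n$ \emph{good} if it contains $x_0$ at least $N$ times and each $x\in\cX'$ at least $N(P(x)+\epsilon)$ times. By Chebyshev's inequality, it is good with probability tending to one. If it is good, the encoder appends $n-N$ symbols to its codeword so that the result has the type of $\hat X^n$. Otherwise it uses $\hat X^n$ itself. In both cases it applies the permutation and transmits. The receivers undo the permutation and decode from the first $N$ outputs. Their error probabilities are at most $\epsilon+o(1)$.

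Given $\hat X^n$ and the messages, the input is uniform on the type class of $\hat X^n$. It is therefore exactly i.i.d.\ $P_n$. By \eqref{eq:taylor},
\[
D(P_{Z^n}\|Q_0^{\times n})=nD(P_nQ\|Q_0)=\frac{N^2}{2n}\chi(m)(1+o(1))\le\delta
\]
for large $n$. The covert rates are asymptotically at least $(1-\epsilon)\sqrt{2/\chi(m)}\,(R_k-\epsilon)$. Since $\epsilon$ is arbitrary, $\kappa(P)R\in\cL^*$.

\subsection{Proof of Part 2)}
The first inclusion follows from Part 1). For the second, note that $\kappa(P_s)=\kappa(P)/s$. If $t(P)\ge\tau$, take $s=\tau/t(P)$. Then Theorem~\ref{th:fold} gives $\kappa(P)\cC(P)\subseteq\kappa(P_s)\cC(P_s)\subseteq\cL_\tau$. If $0<t(P)<\tau$, write $P=\hat P_s$ with $t(\hat P)=\tau$. Theorem~\ref{th:fold} now gives
\[
\kappa(P)\cC(P)=\kappa(\hat P)\tfrac1s\cC(\hat P_s)\subseteq\cL_\tau+[0,\kappa(\hat P)\Lambda\tau^2]^K ,
\]
and $\kappa(\hat P)\Lambda\tau^2\le c\tau$. As $\cL_\tau$ is compact, the inclusion passes to the closure. \QEDB

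\section{Proofs of Theorem~\ref{th:sup} and Proposition~\ref{prop:TS}}\label{app:sup}
We begin with a covert form of randomized time division \cite{HP}. It is also a special case of the inner bound in \cite{SW2}.

\begin{lemma}\label{lem:RTD}
Take a cloud system and an extra symbol $u_0$. Assign a user $k(u)\in\{1,2\}$ to each $u\in\cB\cup\{u_0\}$, and put
\[
b_k=\sum_{u\in\cB\colon k(u)=k}\mu_uI_k(p_u)+\ind\{k(u_0)=k\}\ip{m_0}{d_k}.
\]
Then $\cL^*$ contains every nonnegative pair with
\begin{equation}\label{eq:RTD}
L_1\le a_1+b_1,\qquad L_2\le a_2+b_2,\qquad L_1+L_2\le\min\{a_1,a_2\}+b_1+b_2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof:} We may assume $m\neq0$. For small $s>0$ and $u\in\cB$, let $P_U(u)=s\mu_u$ and $P_{X|U=u}=p_u$. Give $u_0$ the remaining probability, with $P_{UX}(u_0,x)=sm_0(x)$ for $x\in\cX'$. Then $P_X=sm$ on $\cX'$, so $\kappa(P_X)\ge1/s$. Let $V_k=X$ when $k(U)=k$, and let $V_k$ be a fixed dummy symbol otherwise. Then $I(V_1;V_2|U)=0$. By \eqref{eq:DI} and \eqref{eq:quad},
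\[
I(U;Y_k)=\E D_k(P_{X|U})-D_k(P_X)=sa_k+O(s^2),\qquad I(V_k;Y_k|U)=sb_k+O(s^2).
\]
Apply \eqref{eq:Marton} and Theorem~\ref{th:main}, and let $s\to0$. \QEDB

We will repeatedly use the following consequence of \eqref{eq:DI} and \eqref{eq:cloud}:
\begin{equation}\label{eq:total}
a_k+\sum_{u\in\cB}\mu_uI_k(p_u)+\ip{m_0}{d_k}=\ip m{d_k}.
\end{equation}

\subsection{Proof of Part 1)}
Assign every symbol to user 1. By \eqref{eq:total}, $b_1=\ip m{d_1}-a_1$ and $b_2=0$, so \eqref{eq:RTD} becomes \eqref{eq:S}. Hence $\cL^{(S)}\subseteq\cL^*$ for every channel.

Next we show that $\cL^{(S)}$ is closed and that the bound on $|\cB|$ is no restriction. For $t\in[0,1]$ and $\tilde p\in\cP(\cX')$, put $p=(1-t)\delta_{x_0}+t\tilde p$. Let $\Gamma$ be the set of vectors $(\tilde p,D_1(p)/t,D_2(p)/t)$, where the last two entries are zero at $t=0$. By \eqref{eq:quad} this parametrization is continuous. So $\Gamma$ is compact and connected, and it lies in an affine space of dimension $|\cX|$. The triples $(m,a_1,a_2)$ of cloud systems are exactly the nonnegative multiples of points in the convex hull of $\Gamma$ that satisfy $\chi(m)\le2$; the points with $t=0$ account for $m_0$. By the Fenchel--Eggleston theorem, $|\cX|$ points of $\Gamma$ suffice. Since $\chi_{\min}>0$, the set of triples is compact, and hence so is $\cL^{(S)}$.

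By Theorem~\ref{th:main}, it remains to show that $L=\kappa R\in\cL^{(S)}$ whenever $R\in\cC(P)$, $t(P)>0$ and $\kappa=\kappa(P)$. Take $U,V$ from \eqref{eq:NE}. Then $m=\kappa P|_{\cX'}$, $\mu_u=\kappa P_U(u)$ and $p_u=P_{X|U=u}$ form a cloud system, with
\[
\kappa I(U;Y_2)\le a_2,\qquad\kappa I(X;Y_1|U)=\ip m{d_1}-a_1 .
\]
Thus $L_2\le a_2$ and $L_1+L_2\le\ip m{d_1}-(a_1-a_2)$. Under \eqref{eq:D} we have $a_1\ge a_2$, so this is \eqref{eq:S}. Under \eqref{eq:I}, the other sum bound in \eqref{eq:NE} gives
\[
L_1+L_2\le\kappa\big(I(V;Y_1)+I(X;Y_1|V)\big)=\kappa I_1(P)\le\ip m{d_1},
\]
and \eqref{eq:S} follows again.

Finally, assume \eqref{eq:D}. Then \eqref{eq:rect} implies \eqref{eq:S}. Conversely, let $L$ satisfy \eqref{eq:S}, and write $L_2=\theta a_2$ with $\theta\in[0,1]$. Then
\[
L_1\le\ip m{d_1}-a_1+(1-\theta)a_2\le\ip m{d_1}-\theta a_1 .
\]
So \eqref{eq:rect} holds for the cloud system with weights $\theta\mu_u$.

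\subsection{Proof of Part 2)}
This argument and the proof of Proposition~\ref{prop:TS} perturb a fully supported optimal input, as Beigi \cite{Beigi} does for ordinary BCs. Let $m>0$ achieve $L_1^*$. Choose $p$ and $q$ with $D_2(p)>D_1(p)$ and $I_2(q)>I_1(q)$. Use two clouds: $p$ with weight $\theta$, assigned to user 1, and $q$ with weight $\theta^2$, assigned to user 2. Assign $u_0$ to user 1. For small $\theta>0$, condition \eqref{eq:cloud} holds and $a_1<a_2$. By Lemma~\ref{lem:RTD} and \eqref{eq:total}, $\cL^*$ contains
\[
(a_1+b_1,\ b_2)=\big(L_1^*-\theta^2I_1(q),\ \theta^2I_2(q)\big).
\]
The sum of the coordinates exceeds $L_1^*$, whereas every pair in $\cL^{(S)}$ has sum at most $L_1^*$.

\subsection{Proof of Part 3)}
It suffices to construct a warden for which user 1 has a fully supported optimum. If $d_1\equiv0$, any warden will do. Otherwise, let $\lambda_1,\dots,\lambda_r$ be the linear forms $\ip m{d_1}$ and $m(x)-\bar m$ for $x\in\cX'$, where $\bar m$ is the average of the entries of $m$. On $\mathcal Z=[1:r]\times\{-1,1\}$, let $Q_0$ be uniform and
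\[
Q(j,\sigma|x)=\frac{1+\zeta\sigma\lambda_j(\delta_x)}{2r},\qquad x\in\cX',
\]
with $\zeta>0$ small. Then
\[
\chi(m)=\frac{\zeta^2}r\Big(\ip m{d_1}^2+\sum_{x\in\cX'}(m(x)-\bar m)^2\Big).
\]
This form is positive definite, so Conditions~\ref{cond} hold. The ratio $\ip m{d_1}/\sqrt{\chi(m)}$ is maximized by positive constant vectors. \QEDB

\subsection{Proof of Proposition~\ref{prop:TS}}
Suppose that $I_1(q)/L_1^*>I_2(q)/L_2^*$ for some $q$, and let $m>0$ achieve $L_2^*$. Since $L_1^*>L_2^*$, some $x\in\cX'$ has $d_1(x)>d_2(x)$. Use two clouds: $\delta_x$ with weight $\theta$, assigned to user 2, and $q$ with weight $\theta^2$, assigned to user 1. Assign $u_0$ to user 2. For small $\theta>0$, condition \eqref{eq:cloud} holds and $a_2<a_1$. By Lemma~\ref{lem:RTD} and \eqref{eq:total}, $\cL^*$ contains
\[
(b_1,\ a_2+b_2)=\big(\theta^2I_1(q),\ L_2^*-\theta^2I_2(q)\big),
\]
which lies outside $\cL^{(\mathrm{TS})}$. \QEDB

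\section{Proofs of Theorem~\ref{th:univ} and Corollary~\ref{cor:equiv}}\label{app:univ}
Let $\omega(\beta)=h(\beta)+\beta\log\max_k|\cY_k|$.

\begin{lemma}\label{lem:cont}
Suppose that the input of a scheme is changed, as a function of the key and the messages, in at most $\beta n$ positions on average, where $\beta\le1/2$. Then each $I(M_k;Y_k^n|S)$ decreases by at most $n\omega(\beta)$.
\end{lemma}

\noindent{\bf Proof:} Couple the old and new outputs $Y_k^n$ and $\hat Y_k^n$ so that they agree wherever the inputs agree. The decrease is at most $H(Y_k^n|\hat Y_k^n)\le\sum_iH(Y_{k,i}|\hat Y_{k,i})$. Now use Fano's inequality, together with the concavity of $\omega$ and its monotonicity on $[0,1/2]$. \QEDB

\subsection{Proof of Theorem~\ref{th:univ}}
For the channel $T^{[\ell]}$ we have
\begin{equation}\label{eq:L1}
\bigcup_{P\colon t(P)=1}\cC(P)=\ell\,\cC_T .
\end{equation}
Indeed, schemes that avoid $x_0$ are schemes for $T$, and a vanishing fraction of symbols $x_0$ can be removed by Lemma~\ref{lem:cont}. So \eqref{eq:L1} follows from Lemma~\ref{lem:multi}. Since $\kappa(P)=1/t(P)$, Theorem~\ref{th:main} gives the first inclusion.

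For the second, take any $P$ with $t(P)=s>0$. The channel is invariant under permuting the $\ell$ coordinates of the input and of the outputs simultaneously. By the convexity of $\cG$, averaging $P$ over these permutations can only enlarge $\cC(P)$, and it leaves $t(P)$ unchanged. We may thus assume that $P=\hat P_s$, where $\hat P$ is permutation invariant and $t(\hat P)=1$.

Then $\hat PW_k$ is constant on type classes. There are at most $(\ell+1)^b$ types, so $\hat PW_k\le(\ell+1)^bW_{k,0}$. Theorem~\ref{th:fold} and \eqref{eq:L1} yield
\[
\kappa(P)\cC(P)=\tfrac1s\cC(\hat P_s)\subseteq\ell\,\cC_T+[0,1+b\log(\ell+1)]^K .
\]
The right side is closed, so it contains $\cL^*$ by Theorem~\ref{th:main}. \QEDB

\subsection{Proof of Corollary~\ref{cor:equiv}}
If covert regions are computable, then ordinary regions are computable by Theorem~\ref{th:univ}.

For the other direction, let $\hat P$ be a type of length $\ell$. Let $W^{\hat P}$ be the ordinary BC obtained by restricting $\ell$ uses of $(W_1,\dots,W_K)$ to input words of type $\hat P$. For any $P$, put $\beta=\frac12\|P-\hat P\|_1+\frac12\sqrt{|\cX|/\ell}$. We claim that, if $\beta<1/2$,
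\begin{equation}\label{eq:types}
\tfrac1\ell\,\cC_{W^{\hat P}}\subseteq\cC(\hat P),\qquad\cC(P)\subseteq\tfrac1\ell\,\cC_{W^{\hat P}}+[0,\omega(\beta)]^K .
\end{equation}
The first inclusion is immediate. For the second, take a scheme from Lemma~\ref{lem:multi}b) whose length is a multiple of $\ell$. Permute its positions by a uniform permutation, used as the key, and cut the word into blocks of length $\ell$. The frequency of $x$ in a block has variance at most $1/\ell$ times its frequency in the codeword. By the Cauchy--Schwarz inequality, the expected $\ell_1$-distance between the two types is at most $\sqrt{|\cX|/\ell}$. Thus all blocks can be given type $\hat P$ by changing an expected fraction of at most $\beta+\epsilon$ of the symbols. Apply Lemma~\ref{lem:cont}, then Lemma~\ref{lem:multi}a) for $W^{\hat P}$, and let $\epsilon\to0$.

The constant $c$ in \eqref{eq:sandwich} is computable, so we can choose a rational $\tau$ for which $\cL_\tau$ approximates $\cL^*$ as closely as desired. Let $\ell\tau$ be an integer. Every $P$ with $t(P)=\tau$ is within $\ell_1$-distance $|\cX|/\ell$ of a type $\hat P$ with $t(\hat P)=\tau$. On the set $\{t(P)=\tau\}$, the function $\kappa$ is bounded and Lipschitz with computable constants, and ordinary rates are at most $\log|\cX|$. By \eqref{eq:types}, the finite union
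\[
\bigcup_{\hat P\colon t(\hat P)=\tau}\frac{\kappa(\hat P)}\ell\,\cC_{W^{\hat P}}
\]
therefore approximates $\cL_\tau$, with a computable error bound that vanishes as $\ell\to\infty$. If ordinary regions are computable, so is this union. \QEDB

\section{Proof of Theorem~\ref{th:Marton}}\label{app:Marton}
Let $T$ have input $A\in\cA$ and outputs $B_1,B_2$. We attach to each user a private noiseless link with a large alphabet. This forces a good single-letter scheme to let both users know which slots are active. A different enlargement, by common deterministic components, is used in \cite{HLL} to remove an input constraint.

\smallskip\noindent{\bf Step 1: Reference distributions.} We claim that there are $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1$, and strictly positive pmfs $\pi_1,\pi_2$, such that every $(V_1,V_2,A)$ satisfies
\begin{equation}\label{eq:FT}
F_T:=\sum_k\alpha_kD(P_{B_k}\|\pi_k)+\sum_kI(V_k;B_k)-I(V_1;V_2)\le\sM_T+\eta .
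\end{equation}
This is a variant of the min-max argument in \cite{GGNY}. For a law of $(U,V_1,V_2,A)$, put $\varrho=\sum_kI(V_k;B_k|U)-I(V_1;V_2|U)$. Let $\Xi$ be the closure of the set of vectors
\[
\xi=\big(P_{B_1},P_{B_2},H(B_1|U),H(B_2|U),\varrho\big)\quad\text{with }\varrho\ge0 .
\]
This set is compact, and it is convex because time-sharing can be absorbed in $U$. The pairs $\sigma=(\sigma_1,\sigma_2)=(\alpha_1\pi_1,\alpha_2\pi_2)$ range over a convex set, and $\alpha_k$ is linear in $\sigma$. Define
\[
\Phi(\xi,\sigma)=\varrho+\sum_k\Big(-\alpha_kH(B_k|U)+\sum_yP_{B_k}(y)\,\alpha_k\log\frac{\alpha_k}{\sigma_k(y)}\Big).
\]
This function is continuous, affine in $\xi$ and convex in $\sigma$. Its infimum over $\sigma$ is
\[
\varrho+\min_k\big(H(B_k)-H(B_k|U)\big),
\]
which is continuous in $\xi$ and hence at most $\sM_T$ on $\Xi$. By the minimax theorem \cite{Sion}, some $\sigma$ has $\max_{\Xi}\Phi(\cdot,\sigma)\le\sM_T+\eta$. Taking $U$ constant gives \eqref{eq:FT} when $\varrho\ge0$. When $\varrho<0$, replacing $V_1,V_2$ by constants increases $F_T$, so \eqref{eq:FT} holds as well.

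\smallskip\noindent{\bf Step 2: The channel.} Put $\lambda=\max_{k,y}\log(1/\pi_k(y))$, and define $\gamma\in(0,1)$ by $\log(1/\gamma)=2\lambda+4/\eta$. Let $z_N(g)$ be the mutual information of the binary channel that maps $1$ to $1$, and maps $0$ to $1$ with probability $1/N$, when its input is Bernoulli$(g)$. The function $z_N$ is concave, $z_N(0)=0$, and $z_N\to h$ uniformly as $N\to\infty$. Fix $N$ with $z_N\ge h-\eta\gamma$ on $[0,1]$. Then
\begin{equation}\label{eq:z}
z_N(g)\ge\begin{cases}h(g)-\eta g,&g\ge\gamma,\\ g\log(1/\gamma)-\eta g,&g<\gamma,\end{cases}
\end{equation}
where the second line uses $z_N(g)\ge(g/\gamma)z_N(\gamma)$.

Let $\cX'=\cA\times[1:N]^2$ and $Y_k=(B_k,J_k)$. On input $(a,j_1,j_2)$, let $B_k\sim T_k(\cdot|a)$ and $J_k=j_k$. On input $x_0$, let $B_k\sim\pi_k$, and let $J_k$ be uniform and independent of $B_k$. Use the warden \eqref{eq:warden}. Conditions~\ref{cond} hold. Theorem~\ref{th:main} with $\tau=1$ gives
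\begin{equation}\label{eq:lower}
\max_{\cL^*}(L_1+L_2)\ge2\log N+\sC_T .
\end{equation}

\smallskip\noindent{\bf Step 3: A single-letter inequality.} We prove that every $(V_1,V_2,X)$, with $t=t(P_X)$, satisfies
\begin{equation}\label{eq:F}
F:=\sum_k\alpha_kD(P_{Y_k}\|W_{k,0})+\sum_kI(V_k;Y_k)-I(V_1;V_2)\le t\,(2\log N+\sM_T+4\eta).
\end{equation}
First rewrite
\begin{equation}\label{eq:F2}
F=\sum_k\E D(P_{Y_k|V_k}\|W_{k,0})-\sum_k(1-\alpha_k)D(P_{Y_k}\|W_{k,0})-I(V_1;V_2).
\end{equation}
Let $G=\ind\{X\ne x_0\}$ and $g_k(v)=\Pr[G=1|V_k=v]$.

Fix $k$ and $v$. Then $P_{Y_k|V_k=v}=gp+(1-g)W_{k,0}$, where $g=g_k(v)$ and $p$ is the law of $(B_k,J_k)$ given $V_k=v$ and $G=1$. Let $p_B$ be its first marginal. For fixed $p_B$, the divergence of this mixture from $W_{k,0}$ is convex in the conditional law of $J_k$ given $B_k$ under $p$. It is thus largest when $J_k$ is a function of $B_k$ under $p$, and by symmetry we may take $J_k=1$. In that case the divergence equals $gD(p\|W_{k,0})$ minus the mutual information between $G$ and the output. That mutual information is at least $z_N(g)$, by data processing through $\ind\{J_k=1\}$. Hence
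\begin{equation}\label{eq:pointwise}
D(P_{Y_k|V_k=v}\|W_{k,0})\le g\log N+gD(p_B\|\pi_k)-z_N(g).
\end{equation}

Now define
\[
G_k=G\,\ind\{g_k(V_k)\ge\gamma\},\qquad G_*=G_1G_2,\qquad t_*=\Pr[G_*=1],\qquad r=t-t_* .
\]
Note that $r\le\sum_k\Pr[G=1,G_k=0]$. Let $\bar D_k=\E\big[D(P_{B_k|V_k,G_*=1}\|\pi_k)\,\big|\,G_*=1\big]$. Terms multiplied by $t_*$ are read as zero if $t_*=0$.

By the convexity of divergence, conditioning on $G_*$ can only increase the average of the term $gD(p_B\|\pi_k)$ in \eqref{eq:pointwise}. This average is therefore at most $t_*\bar D_k+r\lambda$. Next, \eqref{eq:z} gives
\[
\E z_N(g_k(V_k))\ge H(G_k|V_k)+\Pr[G=1,G_k=0]\log(1/\gamma)-\eta t .
\]
Also $H(G_*|V_k)\le H(G_k|V_k)+H(G_*|G_k)$. Since $G_*\le G_k\le G$ and $h(u)\le2\sqrt u$, we have $H(G_*|G_k)\le2\sqrt{tr}$. Averaging \eqref{eq:pointwise} and summing over $k$, we obtain
\begin{align}
\sum_k\E D(P_{Y_k|V_k}\|W_{k,0})
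&\le2t\log N+\sum_k\big(t_*\bar D_k-H(G_*|V_k)\big)+2\eta t+4\sqrt{tr}-r\big(\log(1/\gamma)-2\lambda\big)\nonumber\\
&\le2t\log N+\sum_k\big(t_*\bar D_k-H(G_*|V_k)\big)+3\eta t ,\label{eq:m1}
\end{align}
because $4\sqrt{tr}-4r/\eta\le\eta t$. For the remaining terms of \eqref{eq:F2}, we use
\begin{align}
H(G_*|V_1)+H(G_*|V_2)+I(V_1;V_2)&\ge I(V_1,G_*;V_2,G_*)\ge H(G_*)+t_*I(V_1;V_2|G_*=1),\label{eq:m2}\\
D(P_{Y_k}\|W_{k,0})+H(G_*)&\ge D(P_{B_k}\|\pi_k)+I(G_*;B_k)\ge t_*D(P_{B_k|G_*=1}\|\pi_k).\label{eq:m3}
\end{align}
Insert \eqref{eq:m1}--\eqref{eq:m3} into \eqref{eq:F2}. The terms $H(G_*)$ cancel because $\sum_k(1-\alpha_k)=1$, leaving
\[
F\le2t\log N+3\eta t+t_*\Big[\sum_k\bar D_k-\sum_k(1-\alpha_k)D(P_{B_k|G_*=1}\|\pi_k)-I(V_1;V_2|G_*=1)\Big].
\]
The event $\{G_*=1\}$ is determined by $(V_1,V_2,X)$ and implies $X\ne x_0$. Given this event, $B_k$ is therefore the output of $T_k$ for the first component $A$ of $X$. So the bracket is $F_T$ evaluated at the conditional law of $(V_1,V_2,A)$. By \eqref{eq:FT} and $t_*\le t$, inequality \eqref{eq:F} follows.

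\smallskip\noindent{\bf Step 4: Conclusion.} For any $(U,V_1,V_2,X)$,
\[
\min_kI(U;Y_k)\le\sum_k\alpha_k\,\E D(P_{Y_k|U}\|W_{k,0}).
\]
Applying \eqref{eq:F} conditionally on each value of $U$ and averaging gives $\sM\le t(P_X)(2\log N+\sM_T+4\eta)$. For the warden \eqref{eq:warden}, the constraint $D(P_XQ\|Q_0)\le\delta/n$ and \eqref{eq:taylor} imply $\sqrt{n/\delta}\;t(P_X)\le1+o(1)$. Hence every pair in $\cL^{(M)}$ has $L_1+L_2\le2\log N+\sM_T+4\eta$. Together with \eqref{eq:lower}, this proves the theorem. \QEDB

\end{document}
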